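\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RE}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\DT}{DT}

\title{Hilbert Delaunay Triangulations in Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hilbert metric measures distances inside a convex body by means of cross ratios. Gezalyan et al.\ showed that the Delaunay triangulation of $n$ points in the Hilbert geometry of a convex $m$-gon can be built in $O(n(\log n+\log^3 m))$ expected time. We give a deterministic algorithm that runs in $O(n\log(n+m))$ time, and we prove that this is optimal for all $n\ge4$ and $m\ge3$, even among randomized algorithms. There are two main ingredients. The first computes the Hilbert circumcircle of three points in $O(\log m)$ time, improving on $O(\log^3 m)$, with no preprocessing of the polygon. The second is a sweep that searches the polygon's boundary only $O(n)$ times.
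\end{abstract}

\section{Introduction}

The interior of every convex body $\Omega$ carries a projectively invariant metric in which line segments are shortest paths. This metric goes back to Hilbert~\cite{hilbert}, and for an ellipse it gives the hyperbolic plane. It has been applied to convex approximation~\cite{am} and to the clustering of probability distributions~\cite{nsun}. We refer to~\cite{handbook} for background.

Most algorithmic work concerns $n$ sites in a convex $m$-gon. Nielsen and Shao described the metric balls~\cite{nshao}. Gezalyan and Mount showed that the Voronoi diagram has worst-case complexity $\Theta(mn)$ and computed it in $O(mn\log n)$ time~\cite{gm}. Its dual has only $O(n)$ edges, and Gezalyan, Kim, Lopez, Skora, Stefankovic, and Mount~\cite{src} constructed it directly in $O(n(\log n+\log^3m))$ expected time. The term $\log^3m$ comes from three nested binary searches that find a circumcircle. The same routine has since been used for minimum enclosing balls~\cite{meb} and higher-order Voronoi diagrams~\cite{higher}. To our knowledge, neither the routine nor the bound for the triangulation has been improved.

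In this paper, we determine the complexity of the problem. We construct the triangulation deterministically in $O(n\log(n+m))$ time (Theorem~\ref{thm:main}) and prove a matching lower bound (Theorem~\ref{thm:lower}). Along the way we reduce the time for a circumcircle from $O(\log^3m)$ to $O(\log m)$, and the time for a bisector endpoint from $O(\log^2m)$ to $O(\log m)$ (Theorem~\ref{thm:circ}). We have not optimized the constant factors, which are large.

We express the circumcenter through a fixed point of three decreasing maps. Kirkpatrick and Snoeyink~\cite{ks} found such fixed points in logarithmic time by tentative prune-and-search, with applications to other kinds of Voronoi vertices. Their method searches one sorted list per variable. A Hilbert distance depends on both ends of a chord, so we have two lists per variable and no time to merge them. We instead run six searches that may all take wrong steps, in the spirit of searching with lies~\cite{rivest,feige}.

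The triangulation is built by a circular version of Fortune's sweep~\cite{fortune}. Such sweeps were given by Dehne and Klein~\cite{dk} and, for the hyperbolic plane, by Friedrich, Katzmann, and Schiller~\cite{fks}. A direct implementation would perform a boundary search in each of $\Theta(n\log n)$ comparisons. We avoid this by comparing against straight rays rather than bisectors. The closest precedent is the compact Voronoi diagram of McAllister, Kirkpatrick, and Snoeyink~\cite{mks}, which replaces complicated bisectors by straight spokes.

\section{Preliminaries}

\subsection{The Hilbert Metric}

Let $\Omega$ be a convex body in the plane. Given distinct $p,q\in\interior\Omega$, let $b$ and $a$ be the ends of the chord through them, in the order $b,p,q,a$. The \emph{Hilbert distance} is
\[
 d(p,q)=\frac12\ln\frac{\|q-b\|\,\|p-a\|}{\|p-b\|\,\|q-a\|}.
\]
We use the following standard facts~\cite{handbook}. The function $d$ is a metric, it is additive along segments, and its closed balls are compact and convex. Shrinking $\Omega$ cannot decrease distances. If $\Omega$ is strictly convex, then $d(x,z)=d(x,y)+d(y,z)$ only when $y$ lies on the segment $[x,z]$. If $\Omega$ is a polygon whose edges are given by affine inequalities $L_i\ge0$, then
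\begin{equation}\label{eq:max}
 d(x,y)=\max_{i,j}\bigl(f_{ij}(y)-f_{ij}(x)\bigr),\qquad f_{ij}=\tfrac12\ln(L_i/L_j).
\end{equation}
For $x\ne y$, the maximum is attained exactly when the chord directed from $x$ to $y$ starts on edge $i$ and ends on edge $j$.

\subsection{The Hilbert Delaunay Triangulation}

Let $P\subset\interior\Omega$ be a set of $n$ \emph{sites}. The \emph{Voronoi cell} $V_p$ consists of the points having $p$ as a nearest site. The \emph{$(p,q)$-bisector} consists of the points equidistant from $p$ and $q$, and a \emph{circumcenter} is a point equidistant from three sites. Two or three sites form an edge or a triangle of the \emph{Delaunay triangulation} $\DT(P)$ if they lie on the boundary of a ball with no site in its interior.

Sites in a polygon are in \emph{general position} if the following hold.
\begin{itemize}
\item[(G1)] No line through two sites is concurrent with the lines of two edges. (Three parallel lines count as concurrent.)
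\item[(G2)] No four sites lie on the boundary of a ball.
\end{itemize}
Condition (G2) is assumed in~\cite{src}, and (G1) ensures that bisectors are curves, as they are taken to be there. Under these conditions $\DT(P)$ is a connected plane straight-line graph~\cite[Section~2.3]{src}. Degenerate inputs are covered by Lemma~\ref{lem:limit}.

The triangulation may not cover the convex hull of $P$. The \emph{augmented} triangulation of~\cite{src} adds a \emph{tooth} $\triangle pq\xi$ for each directed edge $pq$ with the outer face on its left. Here $\xi\in\partial\Omega$ is the \emph{endpoint} of the $(p,q)$-bisector, meaning its limit point to the left of $\overrightarrow{pq}$.

\subsection{Smooth Domains and the Model of Computation}

The vertices of the polygon are given in cyclic order in an array, and we use the real RAM. Call a test or an object \emph{elementary} if it is defined from $O(1)$ input numbers by a first-order formula of bounded length over the reals. By quantifier elimination~\cite{bpr}, an elementary test reduces to the signs of finitely many fixed polynomials, so it takes $O(1)$ time. Elementary objects are stored by their definitions. An angle is stored as a direction and a bounded number of half-turns. Sums of distances are compared after exponentiating.

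A \emph{smooth domain} is a strictly convex body whose boundary is $C^1$ and consists of $m$ conic \emph{pieces}, stored in cyclic order and meeting at \emph{joints}. The pieces hit by a line through an interior point can be found by binary search in $O(\log m)$ time. Once they are known, distances along that line take $O(1)$ time. From Section~\ref{sec:bis} on we work in a smooth domain, and in Section~\ref{sec:poly} we return to polygons by rounding their corners infinitesimally. The following lemma is needed in both settings.

\begin{lemma}\label{lem:star}
Let $p$ and $q$ be distinct sites in a smooth domain, or in a polygon where (G1) holds. If $d(y,q)\le d(y,p)$ and $x$ lies beyond $y$ on the ray from $p$, then $d(x,q)<d(x,p)$. Equivalently, if $d(x,p)\le d(x,q)$, then every point of $[p,x)$ is strictly closer to $p$ than to $q$.
\end{lemma}

\begin{proof}
We have $d(x,q)\le d(x,y)+d(y,q)\le d(x,y)+d(y,p)=d(x,p)$. Suppose equality holds throughout. In a smooth domain this puts $y$ on $[x,q]$ and forces $q=p$. In a polygon, let $f=f_{ij}$ attain $d(x,q)$ in~\eqref{eq:max}. Then $f$ also attains $d(x,y)$ and $d(y,q)$. Since $x,y,p$ lie in this order on one chord, it attains $d(y,p)$ as well. Hence $f(p)=f(q)$. Each level set of $f$ lies on a line concurrent with the lines of edges $i$ and $j$, contrary to (G1).
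\end{proof}

\section{Hilbert Bisectors}\label{sec:bis}

In this section we describe a bisector by the angles at which its points are seen from the two sites. Fix $p$ and $q$, and measure angles counterclockwise from $\overrightarrow{pq}$. Let $a_p(\theta)$ be the point where the ray from $p$ at angle $\theta$ hits $\partial\Omega$, and let $b_p(\theta)=a_p(\theta+\pi)$. Define $a_q$ and $b_q$ likewise.

Let $z_1=a_p(0)$ and $z_0=b_p(0)$. These points split the boundary into an open \emph{upper chain}, to the left of $\overrightarrow{pq}$, and an open \emph{lower chain}. The part of the projective line $pq$ outside $\Omega$ is an open arc. Identify it with $\RE$ so that $z_1$ corresponds to $-\infty$ and $z_0$ to $+\infty$. For $u,v$ on the same chain, let $\sigma(u,v)\in\RE$ be the point where the line $uv$ (the tangent, if $u=v$) meets this arc.

For fixed $v$, the map $u\mapsto\sigma(u,v)$ is continuous because the boundary is $C^1$, and injective because $\Omega$ is strictly convex. It tends to $-\infty$ as $u\to z_1$ and to $+\infty$ as $u\to z_0$. Thus moving either argument counterclockwise increases $\sigma$ on the upper chain and decreases it on the lower chain. It follows that on $(0,\pi)^4$ the function
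\[
 G(\alpha,\beta;\alpha',\beta')=\sigma\bigl(a_p(\alpha),a_q(\alpha')\bigr)-\sigma\bigl(b_p(\beta),b_q(\beta')\bigr)
\]
is strictly increasing in each argument. Put $g(\theta,\theta')=G(\theta,\theta;\theta',\theta')$.

\begin{lemma}\label{lem:mirror}
There is a decreasing homeomorphism $\tau$ of $\RE$, called the \emph{mirror map} of $(p,q)$, with $\tau(0)=\pi$ and $\tau(\theta+\pi)=\tau(\theta)-\pi$, such that:
\begin{enumerate}
\item[(i)] For $\theta,\theta'\in(0,\pi)$, the sign of $g(\theta,\theta')$ is that of $\theta'-\tau(\theta)$.
\item[(ii)] A bisector point seen from $p$ at angle $\theta$ is seen from $q$ at angle $\tau(\theta)$. Conversely, a point of $\interior\Omega$ off the line $pq$ that is seen at such a pair of angles lies on the bisector.
\item[(iii)] The bisector is a curve, parameterized by the angle at $p$ over an interval $(\theta^-,\theta^+)\subset(-\pi,\pi)$. Both of its ends tend to $\partial\Omega$. Its endpoint is $a_p(\theta^+)$, and $\theta^+$ is the unique solution in $(0,\pi)$ of $a_p(\theta)=a_q(\tau(\theta))$.
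\end{enumerate}
\end{lemma}

\begin{proof}
With either argument fixed, $g$ increases continuously from $-\infty$ to $+\infty$ in the other. Its zero set is therefore the graph of a decreasing bijection of $(0,\pi)$. Extending this bijection by the two stated identities gives $\tau$ and proves~(i).

Let $x$ lie off the line $pq$. Then $d(p,x)=d(q,x)$ says that the quadruples $(b_p,p,x,a_p)$ and $(b_q,q,x,a_q)$ on the two chords through $x$ have equal cross ratios. Since they share $x$, this holds exactly when the lines $b_pb_q$, $pq$, and $a_pa_q$ are concurrent, a criterion observed in~\cite{gm}. This is the equation $g=0$, after adding $\pi$ to both angles if $x$ lies to the right of $\overrightarrow{pq}$. The only bisector point on the line $pq$ is the Hilbert midpoint, which is seen at angles $0$ and $\pi$. This proves~(ii).

For $\theta\in(0,\pi)$, the rays from $p$ and $q$ at angles $\theta$ and $\tau(\theta)$ cross in $\interior\Omega$ exactly when $a_p(\theta)$ precedes $a_q(\tau(\theta))$ counterclockwise on the upper chain. As $\theta$ grows, the first point moves from $z_1$ to $z_0$ and the second from $z_0$ to $z_1$. So the rays cross exactly when $\theta<\theta^+$. The lower side is symmetric. As $\theta\to0$, the crossing point approaches the segment $[p,q]$, and hence the midpoint. This proves~(iii).
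\end{proof}

Let $A_p$ and $B_p$ be the sorted lists of the angles $\theta$ for which $a_p(\theta)$, respectively $b_p(\theta)$, is a joint. We never build these lists. A bounded range of angles contains $O(m)$ entries, and after one binary search each entry is available in $O(1)$ time from the boundary array.

A \emph{probe} at $p$ is a pair of angles $(\alpha,\beta)$, together with the position of $\alpha$ in $A_p$ and of $\beta$ in $B_p$. Its \emph{span} is $[l,h]=[\min(\alpha,\beta),\max(\alpha,\beta)]$. Allowing $\alpha\neq\beta$ saves us from searching for the opposite end of a chord.

\begin{lemma}\label{lem:probe}
Given probes at $p$ and $q$ with spans $[l,h]$ and $[l',h']$, an elementary test returns one of the following two statements, and the statement returned is true:
\[
 \text{\emph{high}: } h'\ge\tau(h),\qquad\qquad \text{\emph{low}: } l'\le\tau(l).
\]
\end{lemma}

\begin{proof}
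Recall that $\tau(j\pi)=(1-j)\pi$ for integers $j$. If $\lfloor h/\pi\rfloor+\lfloor h'/\pi\rfloor\ge1$, return high. If $\lceil l/\pi\rceil+\lceil l'/\pi\rceil\le1$, return low. Otherwise $[l,h]\subset(j\pi,(j+1)\pi)$ and $[l',h']\subset(-j\pi,(1-j)\pi)$ for some $j$. Shift both spans into $(0,\pi)$. For odd $j$, this exchanges the roles of the two angles in each probe. The four boundary points that define $G$ lie on known pieces, so the sign of $G$ is elementary. By monotonicity, $g(l,l')\le G\le g(h,h')$. Return high if $G\ge0$ and low otherwise.
\end{proof}

\begin{lemma}\label{lem:ray}
In $O(\log m)$ time we can evaluate $\tau$, and find the point (if any) where a given ray from $p$ meets the bisector.
\end{lemma}

\begin{proof}
Multiples of $\pi$ are immediate. For any other $\theta$, locate it in $A_p$ and $B_p$ and use the probe $(\theta,\theta)$ at $p$. The value $\tau(\theta)$ lies in a known interval of length $\pi$. Run binary searches for it in $A_q$ and $B_q$ simultaneously, with the two current medians as the probe at $q$. The answer high advances the search with the larger median, and low advances the one with the smaller median.

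When one search ends, it confines $\tau(\theta)$ to an interval in which positions in its list are known. Restrict the other search to that interval and finish it with probes $(\theta',\theta')$. Now $\tau(\theta)$ is elementary by Lemma~\ref{lem:mirror}(i), and part~(ii) gives the intersection point.
\end{proof}

\section{Hilbert Circumcircles}

Consider three sites $p_0,p_1,p_2$, with indices modulo $3$, and measure angles from a common direction. Let $\omega_i\in[0,2\pi)$ be the angle of $\overrightarrow{p_ip_{i+1}}$. Put $\tau_i(\theta)=\omega_i+\tau(\theta-\omega_i)$, where $\tau$ is the mirror map of $(p_i,p_{i+1})$. A composition of three decreasing homeomorphisms of $\RE$ has exactly one fixed point, so the system
\begin{equation}\label{eq:fix}
 \theta_1=\tau_0(\theta_0),\qquad \theta_2=\tau_1(\theta_1),\qquad \theta_0=\tau_2(\theta_2)
\end{equation}
has a unique solution $(\theta_0^*,\theta_1^*,\theta_2^*)$. This is so even if the sites have no circumcenter.

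\begin{lemma}\label{lem:fix}
For each $i$ we have $|\theta_i^*|\le6\pi$, and any circumcenter lies on the line through $p_i$ at angle $\theta_i^*$. There is at most one circumcenter.
\end{lemma}

\begin{proof}
Since $\theta+\tau(\theta)\in[0,2\pi]$ for all $\theta$, each sum $\theta_i^*+\theta_{i+1}^*$ lies in $[0,6\pi]$. This gives the bound. Suppose a circumcenter is seen from $p_0$ at angle $\theta$. By Lemma~\ref{lem:mirror}(ii), $\tau_2\tau_1\tau_0(\theta)=\theta+2k\pi$ for some integer $k$. Then $\theta+k\pi$ is the fixed point, and this shift changes none of the three lines. If there were two circumcenters, the three lines would coincide. But a line through a point contains only two points at a given distance from it.
\end{proof}

Suppose that $p,q,r$ have a circumcenter $c$. Let $y_p$ be a point slightly beyond $c$ on the ray from $p$, and define $y_q$ and $y_r$ likewise. Lemma~\ref{lem:star} shows that
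\begin{equation}\label{eq:path}
 \text{every point of $[y_p,q]$ is strictly closer to $q$ than to $p$,}
\end{equation}
and similarly for every ordered pair of the three sites.

\begin{lemma}\label{lem:cross}
Along the $(p,q)$-bisector, the function $d(\cdot,r)-d(\cdot,p)$ changes sign at $c$.
\end{lemma}

\begin{proof}
Since $c$ is its only zero, it suffices to show that it takes both signs. The polygonal path $p,y_r,q$ meets the bisector, and by~\eqref{eq:path} the function is positive there. The path $y_p,r,y_q$ starts closer to $q$ than to $p$ and ends closer to $p$ than to $q$. So it also meets the bisector, and by~\eqref{eq:path} the function is negative there.
\end{proof}

Consequently, if no four sites lie on the boundary of a ball, each nonempty $V_p\cap V_q$ is a single nondegenerate interval of the bisector, called a \emph{Voronoi edge}. Exactly three Voronoi edges end at each Voronoi vertex.

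\section{Computing Circumcircles}

\subsection{Searching Six Lists at Once}

We now solve systems of the form~\eqref{eq:fix}. We state the result abstractly because it will be used twice. A probe for coordinate $i$ is a pair of numbers with known positions in two lists $A_i$ and $B_i$, and its span is denoted $[l_i,h_i]$.

\begin{lemma}\label{lem:search}
Let $\tau_0,\tau_1,\tau_2$ be decreasing homeomorphisms of $\RE$, and let $(\theta^*_i)$ solve~\eqref{eq:fix}. For each $i$ we are given a compact interval $I_i\ni\theta_i^*$ and two sorted lists $A_i,B_i$, each with constant-time access and at most $M$ entries in $I_i$. Suppose that:
\begin{enumerate}
\item[(a)] each $\tau_i$ can be evaluated in $O(\log M)$ time, and
\item[(b)] given probes for coordinates $i$ and $i+1$, an elementary test returns a true statement, either \emph{high}: $h_{i+1}\ge\tau_i(h_i)$, or \emph{low}: $l_{i+1}\le\tau_i(l_i)$.
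\end{enumerate}
Then in $O(\log M)$ time we can shrink each $I_i$ so that it still contains $\theta_i^*$ and has no entry of $A_i$ or $B_i$ in its interior.
\end{lemma}

\begin{proof}
Call a list \emph{active} if it has an entry in the interior of its interval. It suffices to make one active list inactive in $O(\log M)$ time, since we need to do this at most six times. We start by locating the ends of each interval in its two lists.

\medskip\noindent\emph{Walkers.}
Each active list gets a \emph{walker}, whose \emph{target} is the corresponding $\theta_i^*$. The walker keeps a sorted doubly linked list of \emph{marks}, initially the two ends of $I_i$, and it stands on one of them. A \emph{cell} is the closed interval between consecutive marks. A \emph{move} takes the walker across the cell to its left or right. Each end of $I_i$ also counts as a one-point cell. A move that would leave $I_i$ crosses this cell, and the walker stays in place.

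Each cell counts how often it has been crossed. It is \emph{final} if its interior contains no entry of the walker's list. When a nonfinal cell is crossed for the tenth time, its median entry becomes a mark, and the two resulting cells start with count zero. A move takes $O(1)$ time.

For the analysis, a move is a \emph{hit} if the cell crossed contains the target. Any other move is \emph{good} if it is directed toward the target and \emph{bad} otherwise. We will design an $O(1)$-time \emph{round}, in which at most five walkers move once each, with the following guarantee.
\begin{equation}\label{eq:round}
 \text{Every round contains a hit, or contains more good moves than bad moves.}
\end{equation}

\noindent\emph{Labels.}
If coordinate $i$ has two walkers, their positions form its probe. If it has one, at $\theta$, its probe is $(\theta,\theta)$. In either case, choose a walker at $h_i$ and call it the \emph{upper} walker. We label each of the three pairs of coordinates with a true statement, high or low. Because the maps are decreasing, for either ordering of a pair $\{i,j\}$ we have
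\begin{equation}\label{eq:labels}
 \text{high:}\quad\theta_i^*>h_i\ \Rightarrow\ \theta_j^*<h_j,
 \qquad\qquad
 \text{low:}\quad\theta_i^*<l_i\ \Rightarrow\ \theta_j^*>l_j.
\end{equation}

If every coordinate has a walker, test (b) supplies the labels. Otherwise, call the coordinates without walkers \emph{free}, and fix a coordinate $k$ that is not free. For each free $j$, consider the answer of the test on $\{k,j\}$ when $j$ has the probe $(\theta,\theta)$, for $\theta\in I_j$.

If the answer is high at the left end of $I_j$, then $\theta_k^*\le h_k$ by~\eqref{eq:labels}. The entire round then consists of moving the upper walker of $k$ left, and \eqref{eq:round} holds. The answer low at the right end is handled symmetrically. Otherwise, let $\theta$ be the infimum of the values with answer high, which is elementary, and give $j$ the probe $(\theta,\theta)$. This $\theta$ lies in the closure of both answer sets. Since high and low are closed conditions, both are true for $\{k,j\}$.

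Now test the pair that does not contain $k$. For each free $j$, give $\{k,j\}$ the opposite label. Test the remaining pair, if there is one. In this way the two pairs containing any free coordinate receive different labels.

\medskip\noindent\emph{Moves.}
By the symmetry that negates all coordinates, assume that at least two labels are high. In verifying~\eqref{eq:round} we may assume there is no hit, so no walker that moves starts at its target.

If all three labels are high, then no coordinate is free. Move the three upper walkers left. By~\eqref{eq:labels}, at most one $i$ has $\theta_i^*>h_i$, so at most one of the three moves is bad.

Otherwise, rename the coordinates so that $\{0,1\}$ and $\{0,2\}$ are high and $\{1,2\}$ is low. Coordinate $0$ is not free, and we move its upper walker left. For each $i\in\{1,2\}$ with $l_i<h_i$, we also move the walker at $l_i$ right and the walker at $h_i$ left. At least one of these two moves is good, and both are good if $l_i<\theta_i^*<h_i$.

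If the move of coordinate $0$ is good, we are done. If it is bad, then $\theta_0^*>h_0$, and so $\theta_1^*<h_1$ and $\theta_2^*<h_2$. The low label gives $\theta_i^*\ge l_i$ for some $i\in\{1,2\}$. For this $i$ we have $l_i\le\theta_i^*<h_i$, so both of its walkers move and both moves are good. They outweigh the bad move of coordinate $0$, which proves~\eqref{eq:round}.

\medskip\noindent\emph{Progress.}
Let $\lambda=1+\lfloor\log_2M\rfloor$, and run $T=2400\lambda$ rounds. Let $D$ be the number of marks strictly between a walker and its target, summed over the walkers. Initially $D=0$. Apart from splits, a good move decreases $D$ by one, a bad move increases it by at most one, and a hit does not increase it. There are at most $5T/10$ splits, and each adds at most one. If $H$ rounds contain a hit, then~\eqref{eq:round} gives
\[
 0\le D\le-(T-H)+4H+T/2.
\]
Hence $H\ge T/10$, and some walker makes at least $T/60=40\lambda$ hits.

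Each split at least halves the number of interior entries. So this walker's nonfinal cells occur at no more than $\lambda$ depths of splitting, and at each depth at most two contain the target. They account for at most $20\lambda$ hits. At most two final cells contain the target, so one of them is crossed at least $10\lambda$ times.

Over all walkers, at most $5T/(10\lambda)=1200$ final cells are crossed this often, and we check each of them. To compare $\theta_i^*$ with a number $e$, note that $\theta_i^*-e$ has the sign of $\tau_{i+2}\tau_{i+1}\tau_i(e)-e$, which takes $O(\log M)$ time by~(a). We thus find a final cell that contains its target. Taking it as the new $I_i$ makes its list inactive.
\end{proof}

\subsection{Circumcenters and Bisector Endpoints}

\begin{lemma}\label{lem:prim}
In a smooth domain, $O(\log m)$ time suffices to compute the circumcenter of three sites or report that there is none, and to compute the endpoint of a bisector.
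\end{lemma}

\begin{proof}
For the circumcenter, apply Lemma~\ref{lem:search} with $I_i=[-6\pi,6\pi]$ and the lists $A_{p_i},B_{p_i}$. Its hypotheses are given by Lemmas~\ref{lem:probe}, \ref{lem:ray}, and~\ref{lem:fix}. Afterwards, all chords through $p_i$ with angle in $I_i$ end on two known pieces. By Lemma~\ref{lem:fix}, it remains to look for an interior point that lies on such a chord for each $i$ and is equidistant from the sites. This is elementary.

For the endpoint, use the notation of Section~\ref{sec:bis}. Let $\psi$ be the increasing homeomorphism of $\RE$ with $a_p(\psi(\theta))=a_q(\theta)$ and $\psi(0)=0$. Take $\tau_0=\tau$, $\tau_1=-\psi$, and $\tau_2(\theta)=-\theta$. Then $\theta_0^*=\theta^+$ by Lemma~\ref{lem:mirror}(iii). Coordinates $0$ and $1$ use the interval $[0,\pi]$ and the lists of $p$ and $q$. Coordinate $2$ uses $[-\pi,0]$ and empty lists.

Hypothesis (a) is clear, and Lemma~\ref{lem:probe} gives (b) for $i=0$. For $i=1,2$, the value of $\tau_i$ at the first component $\alpha_i$ of a probe is elementary. Return high if $\alpha_{i+1}\ge\tau_i(\alpha_i)$ and low otherwise. After the search, all four chord ends lie on known pieces, so $\theta^+$ is elementary.
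\end{proof}

\section{Building the Triangulation}

In this section we construct the Voronoi diagram by growing a ball about a site $o$. Each Voronoi edge is represented only by its two sites and its ends.

Choose any site $z$, and let $o$ be a site farthest from $z$. Let $R$ be the ray from $o$ that points away from $z$. For $x\in R$ and any site $p\neq o$,
\[
 d(x,p)\ge d(x,z)-d(p,z)\ge d(x,z)-d(o,z)=d(x,o).
\]
Equality would force $p=o$, so $o$ is the unique nearest site along $R$. Angles about $o$ are measured from $R$ and lie in $[0,2\pi]$.

\subsection{The Front}

For a site $p$, define
\[
 t_p=d(o,p),\qquad \phi_p(x)=d(o,x)+d(x,p),\qquad \phi=\min_p\phi_p.
\]
The function $\phi_p$ equals $t_p$ on $[o,p]$. Elsewhere it is larger, and by the strict triangle inequality it increases strictly along rays from $o$ and along rays from $p$. For $t>t_p$, the level set $C_p(t)=\{\phi_p=t\}$ is therefore a closed curve that meets each ray from $o$, and each ray from $p$, exactly once. Let $\rho_p(\theta,t)$ be the distance from $o$ to $C_p(t)$ at angle $\theta$.

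\begin{lemma}\label{lem:uni}
Suppose $t_p\le t_q$. The $(p,q)$-bisector meets $[o,q]$ in a single point $w_{pq}=w_{qp}$. Along each of the two \emph{branches} of the bisector leaving this point, $\phi_p=\phi_q$ increases strictly from $t_q$ to infinity.
\end{lemma}

\begin{proof}
The point exists by continuity and is unique by Lemma~\ref{lem:star}. It is the only bisector point with $\phi_q\le t_q$, and $\phi_q$ tends to infinity along both branches. So it suffices to show that no value $t>t_q$ is taken three times. We use a planarity argument like the one in~\cite{src} for uniqueness of circumcircles.

Suppose $t$ is taken at $x_1,x_2,x_3$. Join each $x_i$ by segments to $p$ and $q$, and to the point at infinity of the sphere by the ray pointing away from $o$. On $(x_i,p]$ we have $\phi_p<\min(\phi_q,t)$. On $(x_i,q]$ we have $\phi_q<\min(\phi_p,t)$. On the part of the open ray inside $\Omega$ we have $t<\min(\phi_p,\phi_q)$. Thus curves with different destinations do not cross. Curves with the same destination lie on different rays from $p$, $q$, or $o$. This embeds $K_{3,3}$ in the sphere, a contradiction.
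\end{proof}

The \emph{time} of a site $p$ is $t_p$, and the time of a triple $\{p,q,r\}$ with circumcenter $c$ is $\phi_p(c)$. Call $P$ \emph{generic} if no three sites are collinear and, for every choice of $o\in P$, all these times are distinct. In particular, no four sites then lie on the boundary of a ball.

\begin{lemma}\label{lem:generic}
For a fixed smooth domain, the nongeneric configurations form a semialgebraic set of measure zero.
\end{lemma}

\begin{proof}
The set is first-order definable, and collinear triples have measure zero. By Fubini's theorem, it suffices to show that each tie confines some site to finitely many ball boundaries when the other sites are fixed. If $t_s$ equals a time that does not involve $s$, then $s$ lies on a fixed circle about $o$. In every other tie, one of the two times belongs to a triple $\{p,q,r\}$ in which some site $r\ne o$ is not involved in the other time. Lemma~\ref{lem:uni} leaves at most two positions for the circumcenter on the $(p,q)$-bisector, so $r$ lies on one of two circles.
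\end{proof}

Assume that $P$ is generic. When $t>0$ is not the time of a site, the \emph{front} $F(t)=\{\phi=t\}$ is the polar graph about $o$ of $\max\{\rho_p(\cdot,t):t_p<t\}$. Its points on Voronoi edges are \emph{breakpoints}. The breakpoints and the ray $R$ cut the front into a counterclockwise sequence of open \emph{arcs}, each with a unique nearest site. The first and last arcs belong to $o$.

For a site $s\ne o$, let $w_s$ be the point where the segment from $s$ to $o$ leaves $V_s$. By genericity it has exactly one other nearest site $p$. Since $t_p\le\phi_p(w_s)=t_s$, we have $w_s=w_{ps}$. At time $t_s$, this point lies inside an arc of $p$ on the front of the earlier sites.

\begin{lemma}\label{lem:events}
Consecutive arcs have different sites, and the sequence of arcs changes only at the following events.
\begin{enumerate}
\item[(i)] \emph{Site event.} At time $t_s$, the arc containing $w_s$, with site $p$, is replaced by three arcs with sites $p,s,p$.
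\item[(ii)] \emph{Vertex event.} At time $\phi(c)$, where $c$ is a Voronoi vertex, the two ends of one arc meet at $c$ and are replaced by a single breakpoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t>\max(t_p,t_q)$. By Lemma~\ref{lem:uni}, $\rho_p-\rho_q$ has exactly two zeros on the circle of angles. It takes both signs, since the ray from $p$ pointing away from $q$ is strictly closer to $p$, and vice versa. So it changes sign at both zeros. This proves the first assertion.

Cut each Voronoi edge at $w_{pq}$ if it contains that point, and call the resulting curves \emph{tracks}. By Lemma~\ref{lem:star}, the cut points are exactly the points $w_s$. The function $\phi$ is strictly monotone on each track, so each track carries one continuously moving breakpoint during an interval of time. Distinct points of the front have distinct angles about $o$. Hence the sequence changes only when a track starts or ends.

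At time $t_s$, two tracks start at $w_s$, and no other breakpoint has the same angle. This gives~(i).

Let $c$ be a Voronoi vertex and $t=\phi(c)$. Take a small angular window around $c$ that avoids $R$ and the other breakpoints. At times near $t$, the breakpoints in the window are those on the three tracks incident to $c$. Just before $t$, the segments from $c$ to its three sites all meet the front near $c$. All three sites then appear in the window, so at least two tracks end at $c$. On the other hand, the three differences $\rho_p-\rho_q$ all change sign at $c$, so the two sides of the window belong to different sites. This persists just after $t$, so at least one track starts at $c$. Therefore exactly two tracks end and one starts, which gives~(ii).
\end{proof}

\subsection{Locating a Site in the Front}

At a site event we must find the arc that contains $w_s$. To make each comparison cheap, we store a fixed ray with each arc.

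\begin{lemma}\label{lem:guide}
Let $A$ be an arc with site $q$, other than the first or last. In $O(\log m)$ time we can compute:
\begin{enumerate}
\item[(i)] the time, if any, at which its two breakpoints would meet if they continued along their branches, and
\item[(ii)] a ray from $q$, called the \emph{guide}, that intersects $A$ for as long as $A$ keeps these two breakpoints.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ and $r$ be the sites of the preceding and following arcs. The arc $A$ lies on $C_q(t)$, whose counterclockwise orders about $o$ and $q$ agree. As seen from $q$, it therefore occupies an interval of angles $(\alpha(t),\beta(t))$ of length less than $2\pi$. The first end is on the $(q,p)$-bisector and the second is on the $(q,r)$-bisector.

By Lemmas~\ref{lem:mirror}(iii) and~\ref{lem:uni}, $\alpha$ and $\beta$ are strictly monotone. Consider the directions from $q$ in which the point of $C_q(t)$ has $q$ as its unique nearest site. By Lemma~\ref{lem:star}, this set can only shrink as $t$ grows. So $\alpha$ increases and $\beta$ decreases, which identifies the two branches. Continue both functions along these branches for all later times.

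The breakpoints meet exactly when $\alpha=\beta$. If $p=r$, they are on different branches of one bisector and never meet. Otherwise, they meet exactly when $p,q,r$ have a circumcenter $c$ that lies on both branches and whose time is still to come. We decide this by computing $c$, $w_{pq}$, and $w_{qr}$ with Lemmas~\ref{lem:prim} and~\ref{lem:ray} and comparing their angles at $q$.

If they meet, aim the guide at $c$. Its angle lies between $\alpha(t)$ and $\beta(t)$ until the meeting. If they never meet, then for all $t$,
\[
 \alpha(t)<\lim\alpha\le\lim\beta<\beta(t).
\]
In this case aim the guide at the endpoint of the $(q,p)$-bisector, whose angle is $\lim\alpha$.
\end{proof}

We keep the arcs in a balanced search tree. With each guide we store the two boundary pieces hit by its line.

\begin{lemma}\label{lem:locate}
At a site event, the arc containing $w_s$ can be found in $O(\log n+\log m)$ time.
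\end{lemma}

\begin{proof}
By genericity, the tree represents the front of the earlier sites at time $t_s$. The \emph{marker} of an arc is the point where its guide meets it at this time. The first and last arcs get markers at angles $0$ and $2\pi$. The markers are sorted by angle about $o$, and we search among them for the angle of $s$, which is also the angle of $w_s$.

First find the pieces hit by the line $os$, in $O(\log m)$ time. We claim that each comparison with a marker then takes $O(1)$ time. For an arc of $o$, the angle of the marker is the angle of the guide. For an arc of $q\ne o$, the segment from $q$ to the marker lies in the cell of $q$ among the earlier sites, so it avoids $R$. Hence the angles of $q$ and of the marker lie on the same side of the angle of $s$, unless this segment meets the ray $\overrightarrow{os}$. That happens exactly when the guide meets this ray at a point $y\in\interior\Omega$ with
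\[
 d(o,y)+d(y,q)\le t_s.
\]
Equality means that $y$ is the marker, and strict inequality means that the two angles are on opposite sides. The distances $d(o,y)$ and $t_s$ are measured along the line $os$, and $d(y,q)$ along the guide. Both chords are known, so the test is elementary.

After $O(\log n)$ comparisons, $w_s$ is confined to two consecutive arcs, with sites $q\neq q'$. Compute $w_{qs}$ and $w_{q's}$ by Lemma~\ref{lem:ray}. The one nearer to $s$ is $w_s$, and it identifies the arc.
\end{proof}

\subsection{The Sweep}

The complete procedure is given in Algorithm~\ref{alg:sweep}.

\begin{algorithm}[htbp]
\caption{Circular sweep in a smooth domain.}\label{alg:sweep}
\begin{algorithmic}
\State Choose $o$ and $R$, and start with a single arc of $o$
\State Put the site events $t_s$, for $s\ne o$, in a priority queue
\While{the queue is not empty}
 \State Remove the earliest event
 \If{it is the event of a site $s$}
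  \State Find the arc containing $w_s$ and split it \Comment{Lemma~\ref{lem:locate}}
 \Else
  \State Delete the vanishing arc and record the Voronoi vertex
 \EndIf
 \State Record the tracks that start or end
 \ForAll{arcs with a new breakpoint, except the first and last}
  \State Cancel the arc's pending event, if any
  \State Compute its guide and queue its meeting time, if any \Comment{Lemma~\ref{lem:guide}}
 \EndFor
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:sweep}
For $n$ generic sites in a smooth domain, Algorithm~\ref{alg:sweep} finds all Voronoi edges and vertices in $O(n\log(n+m))$ time.
\end{lemma}

\begin{proof}
Suppose the tree is correct after some event. By Lemma~\ref{lem:events}, the next true event is a site event or a meeting of the two ends of a current arc, so it is in the queue. No queued meeting can come earlier, since its two breakpoints would survive to collide on the front, which would be a true event. By induction the algorithm processes exactly the true events. Every track starts at an event, so every Voronoi edge is found.

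Each site event adds two arcs and each vertex event removes one, so there are $O(n)$ events. Each costs $O(\log n+\log m)$ by Lemmas~\ref{lem:guide} and~\ref{lem:locate}. Initialization takes $O(n\log m+n\log n)$ time.
\end{proof}

\subsection{Returning to Polygons}\label{sec:poly}

Now let $\Omega$ be a convex $m$-gon. For each vertex $v$, let $u$ and $u'$ be the midpoints of its two edges, and use barycentric coordinates $(\mu_1,\mu_2,\mu_3)$ in $\triangle uvu'$. Replace the corner by the conic arc $\mu_1\mu_3=\eps\mu_2^2$, which is tangent to the edges at $u$ and $u'$. This yields a smooth domain $\Omega_\eps\subset\Omega$, each of whose pieces is available in $O(1)$ time. As $\eps\to0$, its metric converges to that of $\Omega$, uniformly on compact subsets of $\interior\Omega$.

We also add $\delta_1,\dots,\delta_{2n}$ to the coordinates of the sites, and treat $\eps\gg\delta_1\gg\dots\gg\delta_{2n}>0$ symbolically, as in simulation of simplicity~\cite{sos}. Each test depends on the signs of fixed polynomials in $O(1)$ input numbers and $O(1)$ parameters. Each sign is that of the dominant nonzero term, so a test still takes $O(1)$ time.

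The simulated run agrees with an actual run whenever $\eps$ is small enough and each later parameter is small enough given the previous ones. The perturbed sites are then generic, because by Lemma~\ref{lem:generic} the exceptions for a fixed $\eps$ lie in the zero set of a nonzero polynomial.

Each computed point is a bounded semialgebraic function of $O(1)$ parameters. It therefore has an iterated limit, taking the smallest parameter first, and this limit is elementary. Below, convergence refers to a sequence of valid parameter values tending to zero along which the computed points approach these limits.

\begin{theorem}\label{thm:circ}
Consider sites satisfying (G1) in a convex $m$-gon. In $O(\log m)$ time, without preprocessing, we can compute the circumcenter of three sites or report that there is none. The same bound holds for the endpoint of a bisector.
\end{theorem}

\begin{proof}
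Apply Lemma~\ref{lem:prim} to the perturbed input and take the limit. A limit of circumcenters that lies in $\interior\Omega$ is a circumcenter in $\Omega$. Conversely, let $c$ be a circumcenter of $p,q,r$ in $\Omega$. We show that the perturbed circumcenter exists and tends to $c$, which also shows that $c$ is unique.

Consider the Voronoi cells of these three sites alone. Statement~\eqref{eq:path} holds in $\Omega$ by Lemma~\ref{lem:star}, so the path $q,y_p,r$ avoids the cell of $p$. By compactness this persists under the perturbation, and likewise for the two analogous paths. Map a triangle into $\Omega$ by sending its sides to these three paths and coning them to $c$.

The Knaster--Kuratowski--Mazurkiewicz lemma says that three closed sets covering a triangle have a common point if each corner lies in its own set and each side is covered by the sets of its two corners. Applied to the preimages of the perturbed cells, it shows that the image contains the perturbed circumcenter. Taking $y_p,y_q,y_r$ close to $c$ puts this image arbitrarily close to $[c,p]\cup[c,q]\cup[c,r]$. So the limit lies in this union, where by Lemma~\ref{lem:star} only $c$ is equidistant from the sites.

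For endpoints we use the following criterion~\cite[Section~3]{src}. A point $\xi\in\partial\Omega$ off the line $pq$ is a limit point of the bisector exactly when some supporting line at $\xi$ is concurrent with the line $pq$ and the line through the other ends of the chords $\xi p$ and $\xi q$. The perturbed endpoint satisfies this concurrency by Lemma~\ref{lem:mirror}, and so does its limit $\xi$, provided that $\xi$ is off the line $pq$. If $\xi$ were on that line, then along a subsequence the other two lines would tend to supporting lines at opposite ends of the chord through $p$ and $q$. Their common point on the line $pq$ would tend to both ends, which is impossible.
\end{proof}

To obtain $\DT(P)$, run Algorithm~\ref{alg:sweep} on the perturbed input and discard what escapes to the boundary. Specifically, for a perturbed Voronoi edge $e$ between $p$ and $q$, let $x_e$ be its point nearest to $p$. By Lemma~\ref{lem:uni} with $o=p$, this is the midpoint of the two sites if $e$ contains it, and an end of $e$ otherwise. It can be found in $O(\log m)$ time. We \emph{keep} the pair $pq$ if the limit of $x_e$ lies in $\interior\Omega$.

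\begin{lemma}\label{lem:limit}
For any set of distinct sites in $\Omega$:
\begin{enumerate}
\item[(i)] Every pair kept lies on the boundary of a ball with no site in its interior.
\item[(ii)] If some point $y$ is strictly closer to both $p$ and $q$ than to every other site, then $pq$ is kept.
\end{enumerate}
In general position, the pairs kept are exactly the edges of $\DT(P)$.
\end{lemma}

\begin{proof}
For (i), center the ball at the limit of $x_e$. For (ii), the triangle inequality shows that at each point of the path $p,y,q$, one of $p$ and $q$ is strictly closer than every site outside $\{p,q\}$. By compactness this persists under the perturbation. The path meets the perturbed bisector, so $e$ exists and meets the path. The perturbed distance from $x_e$ to $p$ thus stays bounded. Since $\Omega_\eps\subset\Omega$, so does the distance in $\Omega$, and the limit is an interior point.

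Finally, assume general position, and let $x$ be the center of a ball witnessing the edge $pq$. If no other site is on its boundary, apply (ii) with $y=x$. Otherwise there is exactly one such site $r$. By Lemma~\ref{lem:star}, (ii) applies to a point $y$ slightly beyond $x$ on the ray from $r$.
\end{proof}

In general position, the proof of Theorem~\ref{thm:circ} shows that the triangles of $\DT(P)$ correspond to the perturbed Voronoi vertices with interior limits. Sorting the edges around each site gives the embedding and the outer face in $O(n\log n)$ time. Each of the $O(n)$ teeth needs one bisector endpoint. We have proved the following.

\begin{theorem}\label{thm:main}
The augmented Hilbert Delaunay triangulation of $n$ sites in general position in a convex $m$-gon can be computed deterministically in $O(n\log(n+m))$ time.
\end{theorem}

The \emph{Hilbert hull} of~\cite{src}, which is the region covered by $\DT(P)$, is obtained within the same bound. Also, the gift-wrapping algorithm of~\cite{src} is dominated by $O(nh)$ endpoint computations, where $h$ is the number of hull edges. Theorem~\ref{thm:circ} reduces its running time from $O(nh\log^2m)$ to $O(nh\log m)$.

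\section{A Matching Lower Bound}

We consider decision trees that read input entries by index and branch on arbitrary three-way tests of the data read so far. Each leaf specifies the output graph. This model includes the real RAM without rounding of reals, and hence our algorithm. Randomized algorithms are required to be always correct.

\begin{theorem}\label{thm:lower}
For all $n\ge4$ and $m\ge3$, computing the edges of $\DT(P)$ for $n$ sites in general position in a convex $m$-gon takes $\Omega(n\log(n+m))$ expected steps in the worst case.
\end{theorem}

\begin{proof}
It suffices to bound the average cost of a deterministic tree over a finite family of inputs.

First suppose that $m<n^2$. We may assume that $n$ is large. In any $m$-gon, place the sites so that they include $k=\lfloor n/2\rfloor$ very close pairs, each of which is then a Delaunay edge. Permuting the indices of the second members of the pairs gives $k!$ inputs with different matchings. An output has at most $3n$ edges, so it is correct for at most $2^{3n}$ of these inputs. The average depth is therefore at least $\log_3(k!/2^{3n})=\Omega(n\log n)$, as required.

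Now suppose that $m\ge n^2$. Let $N=\lfloor n/4\rfloor$ and $k=\lfloor m/N\rfloor-5$, so that $k\ge m/n\ge\sqrt m$. We hide $N$ vertices of the polygon, each among $k$ array positions.

In the Hilbert geometry of the unit disk, choose points $c_1,\dots,c_N$ at pairwise distance at least $10$. Draw two chords through each $c_j$, with all $4N$ ends distinct. On the first chord place $p_j$ and $r_j$ on opposite sides of $c_j$, at distance $1$. On the second place $q_j$ and $s_j$ on opposite sides, at distance $1-\eta$ for a small $\eta>0$. Put the remaining sites, at most three, on the first chord of $c_1$ at distances between $2$ and $3$ from it.

Let $w_j$ be one end of the second chord of $c_j$. On a short arc of the circle around $w_j$, fix points $u_0,\dots,u_k,w_j,v_1,\dots,v_{k+1}$ in this order. For an index $i_j\in\{1,\dots,k\}$ and a bit $b_j$, the polygon's vertices on this arc are
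\[
 u_0,\dots,u_{i_j-1},\ x_j,\ v_{i_j+1},\dots,v_{k+1},
 \qquad\text{where }
 x_j=\begin{cases}w_j&\text{if }b_j=1,\\ u_{i_j}&\text{if }b_j=0.\end{cases}
\]
The other $3N$ chord ends are always vertices. This gives $N(k+5)\le m$ vertices, and we add fixed points of the circle outside the short arcs to reach $m$. If the arcs are short enough, all sites lie in the interior of all these polygons. Distances in the polygons are at least those in the disk.

If $b_j=1$, both chords through $c_j$ are the same as in the disk, so $q_j$ and $s_j$ are strictly closer to $c_j$ than all other sites. If $b_j=0$, the second chord is strictly shorter, which strictly increases distances along it. The family is finite, so for small $\eta$ the sites $p_j$ and $r_j$ are then always strictly closer to $c_j$ than all others. These strict inequalities survive a small perturbation of the sites that achieves general position for the whole family.

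By Lemma~\ref{lem:limit}, $\DT(P)$ contains $q_js_j$ if $b_j=1$ and $p_jr_j$ if $b_j=0$. These segments cross, so it never contains both. Flipping $b_j$ thus changes the output while changing only the vertex $x_j$. A correct algorithm must therefore read every $x_j$.

Consider the $k^N$ inputs with all bits equal to $1$. On these inputs, reading a given array position has at most three possible results: a particular $u_i$, a particular $v_i$, or $w_j$. Since every $w_j$ is read, the sequence of results determines $(i_1,\dots,i_N)$. The average number of reads is at least $N\log_3k=\Omega(n\log m)$, which completes the proof.
\end{proof}

\end{document}
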